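\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{Theorem}[lemma]{Theorem}
\newtheorem{Corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\tmix}{\tau_{\mathrm{mix}}}

\begin{document}
\title{Mixing time of sparse exponential random graphs with clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Exponential random graphs are meant to describe sparse networks in which many edges lie in triangles, and they are fitted by Markov chain Monte Carlo. The existing mixing theory concerns dense models. Its message is negative: with nonnegative interactions and away from critical points, the Glauber dynamics is fast only when the graph is essentially Erd\H{o}s--R\'enyi.

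We study the specification that is standard in applications, edges plus geometrically weighted shared partners with decay $\alpha$, at bounded average degree. As it stands this model is degenerate: no polynomially bounded choice of weights makes it both sparse and clustered. A bound on the maximum degree, anywhere between $\log n$ and a small power of $n$, removes the degeneracy for every $\alpha$. The graph is then, up to $o(n)$ edges, a union of independent edges and cliques of explicit size. For $\alpha<\log(5/3)$ and a logarithmic degree bound, the Glauber dynamics mixes in $n^2$ steps up to logarithmic factors. This threshold is sharp. For every $\alpha$, the dynamics started from the empty graph comes within $o(n)$ edges of equilibrium in polynomial time, and a censored version mixes in polynomial time. Thus one model can have sparsity, clustering and provably fast local sampling together.
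\end{abstract}

{\bf MSC2020 subject classification.} 60J10, 05C80, 60C05, 91D30.

\section{Introduction}

Social networks are sparse and clustered. A typical person has a bounded number of contacts, and a positive fraction of ties belong to triangles. Exponential random graph models try to reproduce this by giving a graph a probability proportional to the exponential of a few statistics. Since the normalizing constant is unknown, the models are fitted and tested by simulation, almost always with a Markov chain that changes one edge at a time. A useful model must therefore have typical graphs that are sparse and clustered, and its chain must converge.

Bhamidi, Bresler and Sly \cite{BBS} showed that these aims conflict for the classical models, whose statistics are subgraph counts with nonnegative coefficients in the dense scaling. Apart from critical parameters, either the edges are asymptotically independent or every local chain is exponentially slow. Practitioners had met the same difficulty empirically. Snijders, Pattison, Robins and Handcock \cite{SPRH} proposed replacing the triangle count by a statistic that saturates, so that an edge is rewarded for its first triangle and geometrically less for each further one. In the parametrization of Hunter and Handcock \cite{HH} this is the \emph{geometrically weighted edgewise shared partner} statistic, now the usual way to model clustering. We ask whether it resolves the conflict for large sparse graphs.

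{\bf Our results:}
It does, provided the maximum degree is restricted. Without a restriction the model fails for every value of the decay parameter $\alpha$. A few vertices joined to all others put every edge in many triangles, and such graphs outweigh the sparse clustered ones.

With a degree bound between $\log n$ and $n^{\delta}$, we identify a scaling in which the average degree is bounded and a positive fraction of the edges lie in triangles. Typical samples never reach the bound. The clustering comes from triangles when $\alpha<\log 2$, and from larger cliques when $\alpha>\log2$. For $\alpha<\log(5/3)\approx0.511$, which includes the common choices $0.25$ and $0.5$, the Glauber dynamics with a logarithmic degree bound mixes from every starting point in $n^2$ steps up to logarithmic factors. For larger $\alpha$ it is slower by at least a power of $n$, but it still produces approximate samples in polynomial time from the empty graph. In the unrestricted model the sparse clustered phase survives as a metastable state with a stretched exponential lifetime.

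{\bf Relevant literature:}
The static theory of dense models is due to Chatterjee and Diaconis \cite{CD}, who point out that their method does not reach sparse graphs. Later work on the dynamics includes spectral gap and concentration bounds \cite{GN}, mixing within a low temperature phase \cite{BNN,Win}, and the conditional two-star model \cite{FLW}. These papers all concern dense graphs.

For sparse graphs, the offset $-\log n$ in the edge parameter comes from \cite{KHM}. Mukherjee \cite{Muk} treats statistics that depend on the degrees, and Cook and Dembo \cite{CoD} describe the clique and hub structure of models with growing degrees. Stability of the geometrically weighted statistics is studied in \cite{Sch}, and restricting the sample space as a remedy for degeneracy in \cite{KPB}. The closest work is that of Chakraborty, van der Hofstad and den Hollander \cite{CHH}. They obtain a sparse model with many triangles by weighting the number of \emph{vertices} in triangles, with a coefficient of order $\log n$. That is a different statistic, and their results are static. The limit that we find is one of the clustered models of Bollob\'as, Janson and Riordan \cite{BJR}; see also \cite{New}. We know of no earlier mixing time bound for an exchangeable exponential random graph with bounded average degree and positive clustering.

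\subsection{Definitions and Notation}

A graph on $[n]$ is identified with its edge set, so $|G|$ is its number of edges. Write $d_G(v)$ for the degree of $v$, and $W(G)=\sum_v\binom{d_G(v)}2$ for the number of paths of length two. For an edge $e$, let $s(e)=s_G(e)$ be the number of triangles that contain it.

{\bf Gibbs measure:} Fix $\alpha\ge0$ and put
\[
r=1-\me^{-\alpha},\qquad w(j)=\sum_{i=0}^{j-1}r^i=\me^{\alpha}(1-r^j),\qquad S(G)=\sum_{e\in G}w(s_G(e)),
\]
with the convention $0^0=1$. Thus $w(0)=0$, $w(1)=1$ and $w(j)\uparrow\me^\alpha$. Let $\Omega_\Delta$ be the set of graphs on $[n]$ with maximum degree at most $\Delta$.

\begin{definition}
For $x,y>0$, the shared partner model with degree bound $\Delta$ is
\[
\pi(G)=\frac{x^{|G|}\,y^{S(G)}}{Z},\qquad G\in\Omega_\Delta .
\]
The case $\Delta=n-1$ is called unrestricted.
\end{definition}

{\bf Glauber dynamics and mixing time:} At each step one of the $\binom n2$ pairs is chosen uniformly, and its status is resampled from $\pi$ conditionally on all other pairs. The mixing time $\tmix$ is the first time at which the chain is within total variation distance $\me^{-1}$ of $\pi$ from every initial state.

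{\bf Polymers:} Two edges of $G$ are \emph{linked} if they lie in a common triangle. The classes of the equivalence relation generated by links are the \emph{polymers} of $G$. An edge in no triangle is a polymer by itself. A graph with exactly one class is also called a polymer.

{\bf Phase identification:} Put
\begin{equation}\label{e:c}
c=\min_{j\ge1}\frac{j}{(j+2)w(j)},\qquad \cK=\{2\}\cup\{j+2:\ j\text{ attains the minimum}\}.
\end{equation}
The ratio in \eqref{e:c} tends to $\me^{-\alpha}$ from below. Hence the minimum is attained, $\cK$ is finite, and
\[
0<c\le1/3,\qquad c\,\me^{\alpha}<1 .
\]
If $\alpha<\log2$, that is $r<1/2$, then $(j+2)w(j)/j<3$ for all $j\ge2$. In that case $c=1/3$ and $\cK=\{2,3\}$. At $\alpha=\log 2$ we have $c=1/3$ and $\cK=\{2,3,4\}$, and for larger $\alpha$ we have $3\notin\cK$.

The \emph{sparse scaling} is
\begin{equation}\label{e:scaling}
x=a/n,\qquad y=b\,n^{c},\qquad \log n\le\Delta\le n^{\delta}.
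\end{equation}
Here $a,b>0$ are arbitrary constants, and $\delta=\delta(\alpha)\in(0,1/10)$ is a small constant fixed in the proofs. In this scaling a clique of size $k\in\cK$ has weight
\[
z_k=\gamma_k\,n^{1-k},\qquad\text{where }\gamma_k=\big(a\,b^{w(k-2)}\big)^{\binom k2}.
\]
We call these cliques, including single edges, \emph{standard}. Let $R_n$ be the union of a random family of standard cliques, in which each $k$-set is included independently with probability $z_k/(1+z_k)$.

Except in Theorem \ref{t:nogo} and its corollary, we always assume \eqref{e:scaling}. Throughout, $n$ is large, and $C$ is a constant that may depend on $\alpha,a,b$ and may change from line to line.

\subsection{Results}

The first two results locate the threshold for nearly optimal mixing.

\begin{Theorem}[Small decay]\label{t:fast}
If $\alpha<\log(5/3)$, then
\[
C^{-1}n^2\log n\le\tmix\le Cn^2\Delta^3\log^2n .
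\]
\end{Theorem}

\begin{Theorem}[Large decay]\label{t:slow}
If $\alpha>\log(5/3)$, then $\tmix\ge n^{2+\eps}$ for some $\eps=\eps(\alpha)>0$.
\end{Theorem}

Single-edge updates nevertheless sample the model in polynomial time at every decay.

\begin{Theorem}[Sampling at every decay]\label{t:all}
Let $\alpha\ge0$.
\begin{enumerate}
\item[(a)] For every $M$ there is an $L$ with the following property. The Glauber dynamics censored to graphs whose polymers have at most $L$ edges has mixing time $n^{O(1)}$, and its stationary law is within $n^{-M}$ of $\pi$ in total variation.
\item[(b)] Let $X_t$ be the uncensored dynamics started from the empty graph, and let $\tau$ be an independent uniform element of $\{0,\dots,T-1\}$. If $T\ge n^{C}$, then $X_\tau$ can be coupled with $G\sim\pi$ so that $\E|X_\tau\triangle G|\le Cn/\log n$. For $\alpha<\log2$ it suffices that $T\ge n^2\Delta\log^2n$.
\end{enumerate}
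\end{Theorem}

The next theorem shows that the model being sampled is sparse and far from Erd\H{o}s--R\'enyi.

\begin{Theorem}[Clustering]\label{t:structure}
For every $\alpha\ge0$,
\[
\log Z=n\sum_{k\in\cK}\frac{\gamma_k}{k!}+O(n^{1-\delta}),
\]
and $G\sim\pi$ can be coupled with $R_n$ so that $\E|G\triangle R_n|\le Cn^{1-\delta}$. In probability, $G$ has $(\gamma_k/k!+o(1))n$ polymers that are $k$-cliques for each $k\in\cK$, and its other polymers contain $o(n)$ edges in total. Moreover $\E W(G)\le Cn$.
\end{Theorem}

For example, if $\alpha<\log 2$ then the average degree tends to $a+(ab)^3$, and the fraction of edges in triangles tends to $(ab)^3/(a+(ab)^3)$. Any positive average degree and any fraction in $(0,1)$ can be obtained in this way. Both parameters can be estimated consistently from one graph.

Finally, the degree bound cannot be dropped.

\begin{Theorem}[Degeneracy]\label{t:nogo}
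Fix $\alpha\ge0$ and $K\ge1$. Consider the unrestricted model with arbitrary $x=x_n>0$ and $0<y=y_n\le n^K$. The probability that $G$ has at most $Kn$ edges, at least $n/K$ of which lie in triangles, tends to zero.
\end{Theorem}

\begin{Corollary}[Metastability]\label{c:meta}
Let $x,y$ be as in \eqref{e:scaling} and let $\Delta=\lfloor n^\delta\rfloor$. The unrestricted model gives $\Omega_\Delta$ probability $o(1)$. However, the unrestricted Glauber dynamics started from the model with degree bound $\Delta$ stays in $\Omega_\Delta$ for $\me^{\Delta/2}$ steps with probability $1-o(1)$. Its mixing time is therefore at least $\me^{\Delta/2}$.
\end{Corollary}

We do not determine whether the worst-case mixing time of the uncensored chain with a degree bound is polynomial when $\alpha\ge\log(5/3)$.

\subsection{Idea of the proof}

\begin{itemize}
\item The weight of a graph is a product over its polymers. An edge in $j$ triangles has weight about $n^{-1+cw(j)}$, and we show that it carries entropy at most about $\frac2{j+2}\log n$. This explains \eqref{e:c}. The entropy bound uses a random ordering of the vertices, as in the Caro--Wei proof of Tur\'an's theorem \cite{AS}. A stability version shows that nonstandard polymers are rare.

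\item It follows that $\pi$ is a product measure on polymers, conditioned on an event of probability bounded below. We deduce a logarithmic Sobolev inequality for the chain that adds and deletes whole polymers. Chains of this kind, and their comparison with censored single-site dynamics, come from \cite{FFG,CGG}.

\item The model is not monotone, and a single edge can change the weight by a superpolynomial factor. To compare with single-edge moves we must dismantle polymers of every size. For $\alpha<\log(5/3)$, a positive fraction of the edges of any nonstandard polymer can be deleted with a polynomial gain in weight. This gives an inequality in which the polymer Dirichlet form appears on both sides and can be absorbed. Above the threshold, a clique acts as a trap.

\item From the empty graph the total entropy production is $O(n)$, so the time-averaged law nearly satisfies detailed balance. This idea is from \cite{GPV}; see also \cite{LMRRW}. Stein's method, used as in \cite{RR}, turns it into a coupling.
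\end{itemize}

\section{Proof of the main results}

\subsection{Subgraph counts}

Say that $T\subseteq G$ \emph{generates} $G$ if $G$ can be obtained from $T$ by repeatedly adding an edge that completes a triangle. Let $F(G)$ be the least size of a generating set.

\begin{lemma}\label{l:extremal}
Every graph satisfies $F(G)\le\sum_{e\in G}2/(s(e)+2)$. Moreover, there is $\eta=\eta(\alpha)>0$ such that every nonstandard polymer $\Gamma$ satisfies
\[
F(\Gamma)-|\Gamma|+cS(\Gamma)\le-\eta|\Gamma| .
\]
\end{lemma}

\begin{proof}
Order the vertices uniformly at random. Let $G_v$ be the subgraph induced by the neighbors of $v$ that precede $v$. For each component of $G_v$, keep the edge from $v$ to the earliest vertex of that component. By induction along the order, the kept edges generate $G$.

For $e=uv$, let $Q(e)$ consist of $u$, $v$ and their common neighbors. If $e$ is kept, then the earliest vertex of $Q(e)$ is an endpoint of $e$. This has probability $2/(s(e)+2)$, which proves the first claim.

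Call $e$ \emph{open} if its endpoints can be named $u,v$ so that some common neighbor $q$ of $u,v$ and some $u'\notin Q(e)$ form a triangle $qvu'$. Suppose that $u',u,q,v$ are, in this order, the first four vertices of $Q(e)\cup\{u'\}$. Then $u$ is the earliest vertex of $Q(e)$. But $e$ is not kept, because $u'$ and $u$ are in the same component of $G_v$. This event has probability at least $1/(s(e)+3)!$. Therefore, with $g(j)=j/(j+2)-cw(j)\ge0$,
\begin{equation}\label{e:slack}
F(\Gamma)-|\Gamma|+cS(\Gamma)\le-\sum_{e}g(s(e))-\sum_{e\text{ open}}\frac1{(s(e)+3)!}.
\end{equation}
Let $J=\max\cK-2$. Call $e$ \emph{slack} if $g(s(e))>0$, or if $e$ is open and $s(e)\le J$. Since $g(j)\to1-c\,\me^\alpha>0$, each slack edge contributes at most a fixed negative constant to \eqref{e:slack}.

Let $e=uv$ be an edge of $\Gamma$ that is not slack, and put $Q=Q(e)$. Then $|Q|\in\cK$ and $e$ is not open. So every edge $e'$ linked to $e$ has $Q(e')\subseteq Q$, and hence $s(e')\le J$.

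We claim that one of these edges $e'$ is open. Suppose not. If $q,q'\in Q$ were nonadjacent, the triangle $uvq'$ would make $qv$ open. So $Q$ is a clique, and $Q(e')=Q$ for every $e'$ linked to $e$. As neither $e$ nor these edges are open, every triangle on an edge of $Q$ lies inside $Q$. Then $\Gamma$ is the standard clique on $Q$, a contradiction.

Thus every edge that is not slack is linked to a slack edge lying in at most $J$ triangles. Such a slack edge is linked to at most $2J$ edges. Hence at least $|\Gamma|/(2J+1)$ edges are slack.
\end{proof}

\begin{lemma}\label{l:closure}
For every graph $T$ on $[n]$ and every $0<p<1$,
\[
\sum_{G\text{ generated by }T}p^{|G|-|T|}(1-p)^{W(G)}\le1 .
\]
\end{lemma}

\begin{proof}
Mark each two-edge path of the complete graph independently with probability $p$. Starting from $T$, keep adding the edge that closes a marked path of the current graph, until nothing more can be added.

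Given $G$ generated by $T$, fix an order of generation. For each edge of $G\setminus T$, fix a two-edge path of earlier edges that it closes. If these paths are marked and all other two-edge paths of $G$ are unmarked, the process ends at $G$. This has probability at least $p^{|G|-|T|}(1-p)^{W(G)}$.
\end{proof}

Let $\cP$ be the set of polymers in $\Omega_\Delta$, and let $z(\Gamma)=x^{|\Gamma|}y^{S(\Gamma)}$. We write $\Gamma\ni v$ if $v$ is an endpoint of an edge of $\Gamma$.

\begin{lemma}\label{l:weights}
If $\delta\le\eta/4$, then for every vertex $v$,
\begin{equation}\label{e:rare}
\sum_{\Gamma\ni v\text{ nonstandard}}z(\Gamma)\,n^{\delta|\Gamma|}\le n^{-\delta}.
\end{equation}
For each fixed $t\ge0$ and all distinct $u,v$,
\begin{equation}\label{e:moment}
\sum_{\Gamma\ni v}z(\Gamma)\me^{t|\Gamma|}\le C_t,\qquad \sum_{\Gamma\ni u,v}z(\Gamma)\me^{t|\Gamma|}\le \frac{C_t}n .
\end{equation}
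\end{lemma}

\begin{proof}
A generating set of a polymer is connected and covers all its vertices. There are at most $(4n)^F$ connected graphs with $F$ edges that contain $v$, since each is the image of a rooted plane tree with $F$ edges. In $\Omega_\Delta$ we have $W(G)\le\Delta|G|$. So Lemma \ref{l:closure} with $p=1/\Delta$ shows that a given $T$ generates at most $(4\Delta)^m$ graphs in $\Omega_\Delta$ with $m$ edges.

By Lemma \ref{l:extremal}, a nonstandard polymer with $m$ edges has $z(\Gamma)\le C^mn^{-F(\Gamma)-\eta m}$. The left side of \eqref{e:rare} is therefore at most
\[
\sum_{m\ge1}m\,(C\Delta n^{\delta-\eta})^m\le n^{-\delta}.
\]
The standard cliques containing $v$ have bounded size and bounded total weight, which gives the first bound in \eqref{e:moment}. The second follows by symmetry from the first, applied with $t+1$, because $\Gamma$ has at most $2|\Gamma|$ vertices.
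\end{proof}

\subsection{The polymer representation}

A family of polymers is the set of polymers of a graph in $\Omega_\Delta$ if and only if three conditions hold. Its members are edge-disjoint, every triangle of the union lies in a single member, and the union has maximum degree at most $\Delta$. Let $\cA$ be the set of such families. It is closed under taking subfamilies.

We identify $\cA$ with $\Omega_\Delta$, and write $\Gamma\in G$ if $\Gamma$ is a polymer of $G$. A polymer $\Gamma\notin G$ is \emph{addable} to $G$ if adjoining it gives a family in $\cA$. Otherwise it is \emph{blocked}. A blocked polymer either violates the degree bound or contains two vertices at distance at most two in $G$.

Let $\mu$ be the law of the random subset of $\cP$ that contains each $\Gamma$ independently with probability $z(\Gamma)/(1+z(\Gamma))$. Since weights multiply over polymers,
\[
\pi=\mu(\,\cdot\mid\cA),\qquad Z=\mu(\cA)\prod_{\Gamma\in\cP}(1+z(\Gamma)),\qquad \pi(\Gamma\in G)\le z(\Gamma).
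\]
In particular $\pi[|G|]\le Cn$, where $\pi[\,\cdot\,]$ denotes expectation. Let $|G|_*$ be the number of edges in nonstandard polymers of $G$, and set
\[
H(G)=\#\{v:d_G(v)>\Delta/2\},\qquad V(G)=\sum_{\Gamma\text{ blocked by }G}|\Gamma|\,z(\Gamma).
\]

\begin{lemma}\label{l:product}
We have $\mu(\cA)\ge1/C$. For every fixed $A>0$ and every vertex $v$,
\begin{equation}\label{e:exp}
\pi[\me^{d_G(v)}]\le C,\qquad \pi[\me^{|G|}]\le\me^{Cn},\qquad \pi[n^{\delta|G|_*}]\le\me^{n},\qquad \pi[n^{AH(G)}]\le C_A .
\end{equation}
For every $G\in\Omega_\Delta$,
\begin{equation}\label{e:V}
V(G)\le C\big(1+\Delta|G|/n+H(G)\big).
\end{equation}
\end{lemma}

\begin{proof}
For any family of polymers, let $d(v)$ be the sum of the degrees of $v$ in its members. By independence and \eqref{e:moment}, for $U\subseteq[n]$,
\begin{equation}\label{e:degmom}
\mu\Big[\exp\Big(t\sum_{v\in U}d(v)\Big)\Big]\le\exp\Big(\sum_{v\in U}\sum_{\Gamma\ni v}z(\Gamma)\me^{2t|\Gamma|}\Big)\le C_t^{|U|}.
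\end{equation}
Since $\Delta\ge\log n$, the degree bound holds with $\mu$-probability $1-o(1)$.

Any other violation of $\cA$ is caused by two polymers sharing two vertices, or by three polymers containing the three sides of a triangle. By \eqref{e:moment}, the expected number of such pairs and triples is at most $n^2(C/n)^2+n^3(C/n)^3\le C$. Each of them is present with probability $o(1)$. Harris' inequality, that decreasing events are positively correlated under a product measure, now gives $\mu(\cA)\ge1/C$.

It therefore suffices to bound the expectations in \eqref{e:exp} under $\mu$. The first two follow from \eqref{e:degmom}, and the third from \eqref{e:rare}. For the last, bound $n^{AH}$ by the sum of $n^{A|U|}$ over all sets $U$ of vertices of degree greater than $\Delta/2$. By \eqref{e:degmom} the expectation is at most $(1+C_tn^A\me^{-t\Delta/2})^n$. This is bounded if $t=2A+2$.

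Finally, $G$ has at most $\Delta|G|$ pairs of vertices at distance one or two. By \eqref{e:moment}, the polymers containing such a pair contribute at most $C\Delta|G|/n$ to $V(G)$. The polymers containing a vertex of degree greater than $\Delta/2$ contribute at most $CH(G)$. Any other blocked polymer has more than $\Delta/2$ edges, and these contribute at most $Cn\me^{-\Delta}\le C$.
\end{proof}

\subsection{A logarithmic Sobolev inequality for polymer moves}

Write $\nabla_\Gamma f(G)=f(G)-f(G\setminus\Gamma)$ and $\Ent_\pi(f)=\pi[f\log f]-\pi[f]\log\pi[f]$. Define
\[
\cD(f)=\sum_{G}\pi(G)\sum_{\Gamma\in G}|\Gamma|\,(\nabla_\Gamma f(G))^2 .
\]
Lemma \ref{l:product} and the next two lemmas use only upper bounds on sums of weights, together with $z(\Gamma)\ge n^{-2|\Gamma|}$. They therefore remain true when $\cP$ is replaced by the set of its members with at most $L$ edges.

\begin{lemma}\label{l:gap}
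For every $f$, we have $\Var_\pi(f)\le12\,\cD(f)$.
\end{lemma}

\begin{proof}
Give each $\Gamma\in\cP$ a birth clock of rate $z(\Gamma)$ and a death clock of rate $1$. At a birth, add $\Gamma$ if it is addable. At a death, delete it if it is present. This chain is reversible for $\pi$, and its Dirichlet form is at most $\cD$.

Run two copies $X,X'$ from arbitrary states with the same clocks. Let $Y$ start empty and accept all births. Then $Y_t$ is stochastically dominated by $\mu$. Put $t_0=4\log n$ and $t_1=12\log n$. Except with probability $n^{-2}$, the death clocks of all initial polymers ring by time $t_0$. After that, $X_t$ and $X_t'$ are subfamilies of $Y_t$.

Let $\sigma$ be the first time at which a degree in $Y$ exceeds $\Delta$. By \eqref{e:moment} and \eqref{e:degmom} with $t=3$,
\[
\mathbb{P}(\sigma\le t_1)\le t_1\sum_v\sum_{\Gamma\ni v}z(\Gamma)\,\mu\big(d(v)+|\Gamma|>\Delta\big)\le Cn^{-2}\log n .
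\]

Let $D_t$ be the total number of edges of the polymers that belong to exactly one of $X_t,X'_t$. Deaths decrease $D_t$ at mean rate $D_t$. Between $t_0$ and $\sigma$, the degree bound blocks no birth. So a birth creates a new disagreement only if the new polymer contains both ends of a path of length at most two, in $X_t$ or $X'_t$, that uses an edge of a disagreeing polymer. There are at most $2\Delta D_t$ such pairs of ends. By \eqref{e:moment}, births increase $D_t$ at mean rate at most $C\Delta D_t/n\le D_t/2$.

Since $D_{t_0}\le n^2$, we obtain
\[
\mathbb{P}(X_{t_1}\ne X'_{t_1})\le Cn^{-2}\log n+n^2\me^{-(t_1-t_0)/2}\le1/n .
\]
Applied to the oscillation of an eigenfunction, this shows that the spectral gap is at least $(\log n)/t_1=1/12$.
\end{proof}

\begin{lemma}\label{l:LSI}
For every $f$, we have $\Ent_\pi(f^2)\le C\Delta^2\log n\cdot\cD(f)$.
\end{lemma}

\begin{proof}
A Bernoulli variable with parameter $p<1/2$ satisfies
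\[
\Ent(f^2)\le\frac{\log((1-p)/p)}{1-2p}\,\Var(f),
\]
and entropy is subadditive under product measures \cite{DS}. We have $n^{-2|\Gamma|}\le z(\Gamma)\le C/n$. Hence every function $f$ on subsets $\xi$ of $\cP$ satisfies
\[
\Ent_\mu(f^2)\le4\log n\sum_\xi\mu(\xi)\sum_{\Gamma\in\xi}|\Gamma|\,(\nabla_\Gamma f(\xi))^2 .
\]
Apply this to a function on $\cA$ extended by zero. The left side is at least $\mu(\cA)\Ent_\pi(f^2)$. On the right, the terms with $\xi\notin\cA$ come from adjoining a blocked polymer to an element of $\cA$. Thus
\[
\Ent_\pi(f^2)\le4\log n\,\big(\cD(f)+\pi[f^2V]\big).
\]
By \eqref{e:V}, $V\le C\Delta^2+CH$. We use the entropy inequality
\begin{equation}\label{e:entineq}
\pi[f^2\varphi]\le\Ent_\pi(f^2)+\pi[f^2]\log\pi[\me^{\varphi}]
\end{equation}
with $\varphi=8CH\log n$. Together with the last bound in \eqref{e:exp}, it gives
\[
\Ent_\pi(f^2)\le4\log n\cdot\cD(f)+\tfrac12\Ent_\pi(f^2)+C\Delta^2\log n\cdot\pi[f^2].
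\]
Apply this to $\bar f=f-\pi[f]$. Rothaus' inequality $\Ent_\pi(f^2)\le\Ent_\pi(\bar f^2)+2\Var_\pi(f)$ \cite[Lemma 5.1.4]{BGL} and Lemma \ref{l:gap} finish the proof.
\end{proof}

\subsection{Comparison with single-edge updates}

Write $\nabla_ef(G)=f(G)-f(G-e)$, and define
\[
\cF(f)=\sum_G\sum_{e\in G}\min\{\pi(G),\pi(G-e)\}\,(\nabla_ef(G))^2 .
\]
Let $P$ be the transition matrix of the Glauber dynamics. For a law $\nu=f\pi$, write $\KL(\nu)=\Ent_\pi(f)$. Then
\begin{equation}\label{e:production}
\KL(\nu)-\KL(\nu P)\ge n^{-2}\,\cF(\sqrt f).
\end{equation}
Indeed, resampling the pair $e$ lowers $\KL$ by the mean conditional entropy of $f$ given the other pairs. This is at least the mean conditional variance of $\sqrt f$, which in turn is at least half of the terms of $\cF(\sqrt f)$ that involve $e$. Averaging over $e$ and using the convexity of $\KL$ gives \eqref{e:production}. The same argument applies to the censored chain.

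Deleting an edge $e$ lowers $S$ by
\begin{equation}\label{e:loss}
\ell(e)=w(s(e))+\sum_{e'\text{ linked to }e}r^{s(e')-1},
\end{equation}
and $\pi(G)/\pi(G-e)=x\,y^{\ell(e)}$. Let $\cD_{\rm st}$ and $\cD_{\le L}$ be the parts of $\cD$ that come from standard polymers and from polymers with at most $L$ edges.

\begin{lemma}\label{l:small}
For fixed $L$ we have $\cD_{\le L}\le n^{O(1)}\cF$, for both the censored and the uncensored model. If $\alpha<\log2$, then $\cD_{\rm st}\le C\Delta\cF$.
\end{lemma}

\begin{proof}
Delete the edges of $\Gamma$ in a fixed order and apply Cauchy--Schwarz. If $|\Gamma|\le L$, the probabilities along this path are within a factor $n^{O(1)}$ of each other. A given transition is used by at most $n^{2L}$ pairs $(G,\Gamma)$. This proves the first claim.

Now let $\alpha<\log2$. The terms from single edges are at most $\cF$, since $x\le1$. For a triangle $uvq\in G$, delete $uv$, then $vq$, then $uq$. The successive ratios of probabilities are $xy^3=ab^3$, $x$ and $x$. So at the first two deletions the minimum in $\cF$ is at least $\pi(G)/C$, and at the third it is at least $n\pi(G)/C$. A given transition occurs as a first deletion for at most one pair $(G,\Gamma)$, as a second deletion for at most $2\Delta$ pairs, and as a third for at most $n$ pairs.
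\end{proof}

\begin{lemma}\label{l:good}
Suppose $r<2/5$, and put $\kappa=(2-5r)/12$. In every nonstandard polymer $\Gamma$, at least $\kappa|\Gamma|$ edges satisfy $\ell(e)\le3-3\kappa$.
\end{lemma}

\begin{proof}
Here $\Gamma$ is neither an edge nor a triangle. If $s(e)=1$, then some edge linked to $e$ lies in a second triangle. Hence $\ell(e)\le2+r\le3-3\kappa$. This settles the case in which at least half of the edges have $s(e)=1$.

In general, summing \eqref{e:loss} gives
\[
\sum_{e\in\Gamma}\ell(e)=\sum_{e\in\Gamma}\psi(s(e)),\qquad \psi(j)=w(j)+2jr^{j-1}.
\]
We have $\psi(1)=3$ and $\psi(2)=1+5r=3-12\kappa$. Also, for $j\ge2$,
\[
\psi(j+1)-\psi(j)=r^{j-1}\big((2j+3)r-2j\big)\le0 .
\]
If fewer than half of the edges have $s(e)=1$, the average of $\ell$ is therefore at most $3-6\kappa$. Markov's inequality completes the proof.
\end{proof}

\begin{lemma}\label{l:compare}
If $r<2/5$ and $\delta<\kappa/2$, then $\cD\le C\Delta\cF$.
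\end{lemma}

\begin{proof}
Call an edge of a nonstandard polymer \emph{good} if $\ell(e)\le3-3\kappa$. Since $c=1/3$, a good edge satisfies
\begin{equation}\label{e:gain}
\pi(G)\le Cn^{-\kappa}\,\pi(G-e).
\end{equation}
Let $\Gamma\in G$ be nonstandard and let $e\in\Gamma$ be good. List the polymers of $\Gamma-e$ as $\Gamma_1,\dots,\Gamma_m$ in a fixed order. Each contains an edge that was linked to $e$, so $m+1\le2\Delta$. Put $G_1=G-e$ and $G_{i+1}=G_i\setminus\Gamma_i$. Then $\Gamma_i\in G_i$ and $G_{m+1}=G\setminus\Gamma$, so
\[
(\nabla_\Gamma f(G))^2\le2\Delta\Big((\nabla_ef(G))^2+\sum_{i\le m}(\nabla_{\Gamma_i}f(G_i))^2\Big).
\]
Multiply by $|\Gamma|\pi(G)$ and average over the good edges of $\Gamma$. By Lemma \ref{l:good} and \eqref{e:gain},
\begin{equation}\label{e:recursion}
\cD(f)-\cD_{\rm st}(f)\le C\Delta\,\cF(f)+C\Delta\sum_{G}\sum_{e\text{ good}}\sum_i\pi(G)\,(\nabla_{\Gamma_i}f(G_i))^2 .
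\end{equation}

Fix $G'$ and $\Gamma'\in G'$, and consider the triples $(G,e,i)$ with $(G_i,\Gamma_i)=(G',\Gamma')$. Such a triple is determined by $e$ and the set $\{\Gamma_j:j<i\}$. By \eqref{e:gain},
\[
\pi(G)\le Cn^{-\kappa}\,\pi(G')\prod_{j<i}z(\Gamma_j).
\]
We now sum the last product over all these triples. We can write $e=uv$, where $uq$ is an edge of $\Gamma'$ and $vq$ is an edge of $G-e$. There are at most $2|\Gamma'|$ choices of $(u,q)$.

If $vq$ is an edge of $G'$, there are at most $\Delta$ choices of $v$. Otherwise $vq$ lies in some $\Gamma_j$ with $j<i$. Summing over this polymer and over $v$ then gives at most $\Delta\sum_{\Gamma\ni q}z(\Gamma)\le C\Delta$. All the remaining $\Gamma_j$ contain $u$ or $v$, so the sum over them is at most
\[
\exp\Big(\sum_{\Gamma\ni u}z(\Gamma)+\sum_{\Gamma\ni v}z(\Gamma)\Big)\le C .
\]
Altogether, the sum of $\pi(G)$ over these triples is at most $C\Delta n^{-\kappa}|\Gamma'|\,\pi(G')$.

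The last term of \eqref{e:recursion} is therefore at most $C\Delta^2n^{-\kappa}\cD(f)\le\cD(f)/2$. Move it to the left side and apply Lemma \ref{l:small}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:fast}]
The condition $\alpha<\log(5/3)$ means $r<2/5$. By Lemmas \ref{l:LSI} and \ref{l:compare} and by \eqref{e:production},
\[
\KL(\nu P)\le\Big(1-\frac1{Cn^2\Delta^3\log n}\Big)\KL(\nu).
\]
Every initial law has $\KL(\nu)\le\max_G\log(1/\pi(G))\le n^3$. Pinsker's inequality gives the upper bound.

For the lower bound, start from a matching with $\lfloor n/2\rfloor$ edges. After $\lfloor n^2\log n/10\rfloor$ steps, a given pair has never been chosen with probability $n^{-1/5+o(1)}$. These events are negatively correlated. So with high probability at least $\sqrt n$ edges of the matching remain. Under $\pi$, the expected number of them that are present is $O(1)$, by symmetry.
\end{proof}

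\begin{proof}[\bf Proof of Theorem \ref{t:all}(a)]
The censored state space is closed under deleting edges. Lemmas \ref{l:LSI} and \ref{l:small} and inequality \eqref{e:production} give a polynomial mixing time, as in the previous proof. Take $L$ at least the size of every standard polymer. By \eqref{e:rare}, the censored event has $\pi$-probability at most $\sum_{|\Gamma|>L}z(\Gamma)\le n^{1-\delta L}$. This is at most $n^{-M}$ for large $L$.
\end{proof}

\subsection{Slower mixing above the threshold}

\begin{proof}[\bf Proof of Theorem \ref{t:slow}]
We first find $j\ge2$ with $c\,\psi(j)>1$. If $2/5<r\le1/2$, then $c=1/3$ and $j=2$ will do.

If $r>1/2$, let $j$ attain the minimum in \eqref{e:c}, so that $j\ge2$. The inequality $(j+2)w(j)/j\ge(j+1)w(j-1)/(j-1)$ rearranges to $r^{j-1}\ge2w(j)/(j(j+1))$. Hence
\[
\psi(j)\ge w(j)\Big(1+\frac4{j+1}\Big)>w(j)\Big(1+\frac2j\Big)=\frac1c .
\]

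Fix a clique $Q$ on $j+2$ vertices, and let $B$ be the event that $Q$ is a polymer of $G$. Then $\pi(B)\le z(Q)=o(1)$. Given $B$, the graph $G\setminus Q$ has the law $\pi$ conditioned on $Q$ being addable.

By symmetry, two given vertices are within distance three with $\pi$-probability at most $C\Delta^3/n$. Together with \eqref{e:exp}, this shows that $Q$ is addable with probability $1-o(1)$. So, given $B$, no two vertices of $Q$ are within distance three in $G\setminus Q$, except with probability $C\Delta^3/n$.

The chain can leave $B$ in two ways. First, an edge of $Q$ may be deleted. When such an edge is chosen, this has probability at most $(xy^{\psi(j)})^{-1}\le Cn^{1-c\psi(j)}$.

Second, an edge $uv$ may be added, where $u$ is a vertex of $Q$, and $v$ is an outside neighbor of another vertex $u'$ of $Q$. There are at most $C\Delta$ such pairs. Off the exceptional event, $u'$ is the only common neighbor of $u$ and $v$. Adding $uv$ then raises $S$ by at most $2+r$. So when this pair is chosen, it is added with probability at most $xy^{2+r}\le Cn^{-(1-r)/3}$.

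Starting from $\pi(\,\cdot\mid B)$, the probability of leaving $B$ in one step is thus
\[
\Phi\le Cn^{-2}\big(n^{1-c\psi(j)}+\Delta n^{-(1-r)/3}+\Delta^4/n\big)\le n^{-2-2\eps},
\]
provided that $\delta$ and $\eps$ are small in terms of $\alpha$. By stationarity, the probability of leaving $B$ within $t$ steps is at most $t\Phi$. Hence $\tmix\ge1/(8\Phi)$.
\end{proof}

\section{Clustering and convergence from the empty graph}

Let $\xi(G)$ be the indicator vector of the standard polymers of $G$, indexed by the standard cliques $Q$. Let $\mu_0$ be the product law of the indicator vector of the cliques that define $R_n$.

\begin{lemma}\label{l:stein}
Let $\nu=f\pi$ be a probability measure. There is a coupling of $G\sim\nu$ and $\xi'\sim\mu_0$ under which the expected Hamming distance between $\xi(G)$ and $\xi'$ is at most
\[
\nu[V]+C\sqrt{\big(n+\nu[|G|]\big)\,\cD_{\rm st}(\sqrt f)} .
\]
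\end{lemma}

\begin{proof}
Let $\partial_Qg(\xi)$ be the change in $g$ when coordinate $Q$ goes from $0$ to $1$. The generator
\[
\cL g(\xi)=\sum_Q\big(z(Q)(1-\xi_Q)-\xi_Q\big)\,\partial_Qg(\xi)
\]
refreshes the coordinates independently, each at rate at least one, and it preserves $\mu_0$. If $h$ is $1$-Lipschitz, then $g=-\int_0^\infty(\me^{t\cL}h-\mu_0[h])\,dt$ satisfies $\cL g=h-\mu_0[h]$ and $|\partial_Qg|\le1$.

In $\nu[\cL g(\xi(G))]$, pair the term for adding an addable $Q$ to $G$ with the term for deleting $Q$ from $G\cup Q$. The unpaired terms come from blocked cliques. Since $z(Q)\pi(G)=\pi(G\cup Q)$, we get
\[
\big|\nu[h(\xi(G))]-\mu_0[h]\big|\le\nu[V]+\sum_{G}\sum_{Q\in G}\pi(G)\,|f(G)-f(G\setminus Q)| .
\]
By Cauchy--Schwarz, the square of the last sum is at most
\[
\cD_{\rm st}(\sqrt f)\sum_G\sum_{Q\in G}2\pi(G)\big(f(G)+f(G\setminus Q)\big)\le2\,\cD_{\rm st}(\sqrt f)\Big(\nu[|G|]+\sum_Qz(Q)\Big).
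\]
Now use $\sum_Qz(Q)\le Cn$ and Kantorovich duality.
\end{proof}

Under this coupling, $|G\triangle R_n|$ is at most $|G|_*$ plus $C$ times the Hamming distance.

\begin{proof}[\bf Proof of Theorem \ref{t:structure}]
By Lemma \ref{l:product} and the bound $z(\Gamma)\le C/n$, we have $\log Z=\sum_\Gamma z(\Gamma)+O(1)$. The standard cliques contribute $n\sum_k\gamma_k/k!+O(1)$. By \eqref{e:rare}, the other polymers contribute at most $n^{1-\delta}$, and also $\pi[|G|_*]\le n^{1-\delta}$.

Apply Lemma \ref{l:stein} with $f=1$. By \eqref{e:exp} and \eqref{e:V}, the expected Hamming distance is at most $\pi[V]\le C\Delta$. This gives the coupling. The counts of cliques follow from the law of large numbers under $\mu_0$. The bound on $W$ follows from \eqref{e:exp}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:all}(b)]
Let $f_t\pi$ be the law of $X_t$, and let $\nu=f\pi$ be the law of $X_\tau$. The initial relative entropy is $\log Z\le Cn$. Both $\KL$ and $f\mapsto\cF(\sqrt f)$ are convex. So \eqref{e:production} gives
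\[
\KL(\nu)\le Cn,\qquad \cF(\sqrt f)\le\frac1T\sum_{t<T}\cF(\sqrt{f_t})\le\frac{Cn^3}T .
\]
By \eqref{e:entineq} and \eqref{e:exp}, we have $\nu[|G|]\le Cn$ and $\nu[|G|_*]\le Cn/\log n$. Since $H(G)\le4|G|/\Delta$, the bound \eqref{e:V} gives $\nu[V]\le Cn/\log n$.

By Lemma \ref{l:small} and the assumption on $T$, we have $\cD_{\rm st}(\sqrt f)\le Cn/\log^2n$. Lemma \ref{l:stein} therefore couples $X_\tau$ with $R_n$ at expected distance at most $Cn/\log n$. Combine this coupling with the one in Theorem \ref{t:structure}.
\end{proof}

\section{Degeneracy without a degree bound}

In this section constants may also depend on $K$.

\begin{proof}[\bf Proof of Theorem \ref{t:nogo}]
Put $\bar x=x\max\{1,y^{\me^\alpha}\}$ and $\Lambda=n\bar x$. The weight of $G$ is the product over its edges of $xy^{w(s(e))}$, and each factor is at most $\bar x$. If each edge has weight $\bar x$, then the sets of at most $Kn$ edges have total weight at most
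\begin{equation}\label{e:sparse}
\sum_{m\le Kn}\frac{(n\Lambda)^m}{m!}\le\exp\big(Cn\log(2+\Lambda)\big).
\end{equation}
Summing over the subgraphs of a balanced complete bipartite graph gives
\begin{equation}\label{e:bip}
\log Z\ge(n^2/5)\log(1+x).
\end{equation}

\emph{Case 1: $\Lambda\ge(\log n)^{1.1}$.} We claim that
\begin{equation}\label{e:hub}
\log Z\ge(n^2/5)\log(1+\bar x/2)-Cn\log n\log\log n .
\end{equation}
If $y\le1$, this follows from \eqref{e:bip}. If $1<y\le n^K$, choose $m=\lceil C\log\log n\rceil$ so that $xy^{w(m-1)}\ge\bar x/2$. Join $m$ fixed vertices to all other vertices, and place any graph on the rest. Every edge then lies in at least $m-1$ triangles. Hence
\[
Z\ge n^{-mn}(1+\bar x/2)^{\binom{n-m}2},
\]
which proves \eqref{e:hub}. The right side of \eqref{e:hub} exceeds the exponent in \eqref{e:sparse} by an amount tending to infinity. So with high probability $|G|>Kn$.

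\emph{Case 2: $\Lambda<(\log n)^{1.1}$.} Now \eqref{e:sparse} is at most $\exp(Cn\log\log n)$. Put $\rho=(\log n)^{-0.7}$. Consider a graph $G$ with at most $Kn$ edges, at least $n/K$ of which lie in triangles. Let $U$ be its set of vertices of degree greater than $\sqrt n$, and let $G'$ be the graph obtained by deleting $U$. Then $|U|\le2K\sqrt n$, so there are $\me^{o(n)}$ choices of $U$. We split these graphs into three classes and show that each has total weight $o(Z)$.

(i) \emph{At least $\rho n$ edges meet $U$.} Choose $m=\lceil\rho n\rceil$ of them. The total weight of these choices is at most $(\me|U|n\bar x/m)^m\le n^{-\rho n/3}$. The other edges contribute at most $\exp(Cn\log\log n)$. Since $\rho\log n\gg\log\log n$, the product tends to zero, whereas $Z\ge1$.

(ii) \emph{At least $\rho n$ edges lie in triangles of $G'$.} By Lemma \ref{l:extremal}, $G'$ has a generating set $T$ with $|G'|-|T|\ge\rho n/3$. Also $W(G')\le Kn^{3/2}$. By Lemma \ref{l:closure} with $p=n^{-1/2}$, at most $\me^{Cn}n^{m/2}$ such graphs $G'$ are generated from a given $T$ by adding $m$ edges. The edges of $G'\setminus T$ therefore contribute at most
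\[
\me^{Cn}\sum_{m\ge\rho n/3}(\bar x\sqrt n)^m\le\me^{Cn}n^{-\rho n/7}.
\]
The edges of $T$ and the edges meeting $U$ contribute at most $\exp(Cn\log\log n)$. Again the product tends to zero.

(iii) \emph{Neither (i) nor (ii) holds.} At most $2\rho n$ edges meet $U$ or lie in a triangle of $G'$. They contribute at most
\[
\sum_{m\le2\rho n}\frac{(n\Lambda)^m}{m!}\le(1+\Lambda/\rho)^{2\rho n}\me^{\rho n}=\me^{o(n)}.
\]
Every other edge that lies in a triangle has both ends among the at most $\rho n$ outside neighbors of $U$. This set is determined by the choices already made. There are at least $n/(2K)$ such edges. Since $\rho^2\Lambda\le(\log n)^{-0.3}$, they contribute at most
\[
\sum_{m\ge n/(2K)}\Big(\frac{\me\rho^2n\Lambda}{m}\Big)^m\le\exp\big(-C^{-1}n\log\log n\big).
\]
The remaining edges lie in no triangle and have weight $x\le1$ each. They contribute at most $\exp(Cn\log(2+nx))$, which is at most $\me^{Cn}Z$ by \eqref{e:bip}. The product of all these bounds is $o(Z)$.
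\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{c:meta}]
Here $\bar x$ is of order $n^{-1+c\,\me^\alpha}$. By \eqref{e:hub}, the logarithm of the unrestricted partition function is at least $C^{-1}n^{1+c\,\me^\alpha}$. By Theorem \ref{t:structure}, the graphs in $\Omega_\Delta$ have total weight at most $\me^{Cn}$. This proves the first claim.

Run the restricted and unrestricted dynamics with the same randomness, starting from the restricted measure. They agree until some vertex has degree $\Delta$. The restricted chain is stationary, so by \eqref{e:exp} this happens at any given time with probability at most $Cn\me^{-\Delta}$. A union bound over $\me^{\Delta/2}$ steps completes the proof.
\end{proof}

\end{document}
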